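# Uniqueness of the Bond Length of the Hydrogen Molecular Ion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Born–Oppenheimer curve of the hydrogen molecular ion is known numerically to have a single well. We prove that it has exactly one critical point, and that this point is a non-degenerate minimum. More generally, for one electron and two nuclei of any common charge there is at most one critical point at or below the dissociation threshold, so the bond length is unique whenever the molecule binds. The proof combines separation in prolate spheroidal coordinates with a reflection inequality and needs no computer.

---

How many equilibria does the simplest molecule have? Since Burrau's calculation of 1927 the accepted answer for $\mathrm H_2^+$ has been one, at a distance of about two Bohr radii. The ground state curve has been tabulated in detail [1], and some of its values are known to about a hundred digits [2]. Its deformation with the nuclear charge has also been followed numerically [3,4]. To our knowledge, uniqueness of the equilibrium has never been proved. The rigorous Born–Oppenheimer expansions take the existence of a non-degenerate minimum as a hypothesis [5,6].

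The known theorems give different information. The electronic part of the energy increases with the distance [7,8], but it competes with the nuclear repulsion, so this does not count equilibria. At large distance there is a complete asymptotic expansion [9,10]. For a pair of neutral atoms, under spectral assumptions, critical points have been excluded beyond some unspecified distance [11]. None of these results rules out a second well at intermediate distance.

Here we determine the critical points of the $\mathrm H_2^+$ curve on the whole half-line, and prove uniqueness of the stable equilibrium for every nuclear charge.

*The potential energy curve.* We use atomic units. Place nucleus 1 at the origin and nucleus 2 at $(0,0,R)$, and let $r_1,r_2$ be the distances of the electron from them. Let $E(R)$ be the lowest eigenvalue of
$$H=-\tfrac12\Delta+V,\qquad V=-1/r_1-1/r_2 .$$
It is simple and analytic in $R$, with a normalized eigenfunction $\psi>0$. By scaling, two nuclei of charge $Z$ at distance $R/Z$ have total energy $Z^2W_Z(R)$, where
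$$W_Z(R)=E(R)+Z/R .$$
The dissociation threshold is $W_Z=-\frac12$.

**Theorem.** *There is a constant $Z_c>1$ with the following properties.*

1. *For $0<Z\le Z_c$, the function $W_Z$ has exactly one critical point $R_0$ with $W_Z(R_0)\le-\frac12$. It is the unique global minimizer, and $W_Z''(R_0)>0$.*
2. *For $Z>Z_c$, we have $W_Z>-\frac12$ everywhere.*
3. *For $0<Z\le1$, and in particular for $\mathrm H_2^+$, we have $W_Z'<0$ on $(0,R_0)$ and $W_Z'>0$ on $(R_0,\infty)$.*

Numerically $Z_c\approx1.237$ [4].

*Separation in prolate spheroidal coordinates.* Writing $H$ as the mean of two one-centre operators of charge 2 gives $E>-2$. The trial function $e^{-r_1}$ gives
$$E\le-\tfrac12-\tfrac1R+\big(1+\tfrac1R\big)e^{-2R}<-\tfrac12 .\tag{1}$$
We can therefore define $p>0$ and $\nu=1+\sigma$, with $0<\sigma<1$, by
$$R=p\nu,\qquad E=-2/\nu^2 .$$
The number $R^2E=-2p^2$ is the lowest eigenvalue of $-\frac12\Delta$ plus $R$ times a fixed negative potential. Hence $dp/dR>0$, and we may use $p\in(0,\infty)$ as the parameter. Dots denote derivatives with respect to $p$.

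Put $\xi=(r_1+r_2)/R$ and $\eta=(r_1-r_2)/R$. The Hamiltonian commutes with a second-order operator that generalizes a component of the Runge–Lenz vector [12]. The ground state factorizes as $\psi=X(\xi)Y(\eta)$, with
$$-\big((1-\eta^2)Y'\big)'+p^2(1-\eta^2)Y=\lambda Y,\tag{2}$$
$$-\big((\xi^2-1)X'\big)'+\big(p^2(\xi^2-1)-2R\xi\big)X=-\lambda X.\tag{3}$$
Both factors are positive and regular at the finite endpoints, and $X,X'$ decay exponentially. Thus each factor is the ground state of its equation. In particular $Y$ is even, and (2) determines the separation constant $\lambda=\lambda(p)$.

*Force and kinetic energy.* Define
$$\varphi=R^2E',\qquad T=-(RE)' .$$
By the virial theorem $T$ is the kinetic energy. We have
$$W_Z'=(\varphi-Z)/R^2,\qquad \varphi'=-RT'.$$
With $w=p\dot\sigma/\nu$ we have $\dot R=\nu(1+w)>0$ and
$$\varphi=\frac{4p^2\dot\sigma}{\nu^2(1+w)},\qquad T=\frac2{\nu^2}\,\frac{1-w}{1+w}.\tag{4}$$
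The theorem follows from two statements, which are proved in the methods section:

**(A)** $\varphi'>0$ for $p\le2.1$.

**(B)** $T<\frac12$ for $p\ge2.1$.

Consider $\zeta=-R(E+\frac12)>0$. It satisfies $\zeta(0+)=0$ and
$$\zeta'=T-\tfrac12,\qquad W_Z+\tfrac12=\frac{Z-\zeta}R,\qquad \varphi=\zeta+R\big(\tfrac12-T\big).$$
The derivative $\zeta'$ is positive somewhere. It is strictly decreasing for $p\le2.1$ by (A), and negative for $p\ge2.1$ by (B). So it changes sign exactly once, at a point $R_c$ with $p<2.1$. Set $Z_c=\zeta(R_c)=\max\zeta$. This gives part 2.

For $Z\le Z_c$ we have $W_Z(0+)=\infty$, $W_Z(\infty)=-\frac12$ and $W_Z(R_c)\le-\frac12$, so the minimum is attained. At any critical point $\varphi=Z$, and therefore $W_Z=E+RE'=-T$. A critical point with $W_Z\le-\frac12$ must then lie in $(0,R_c]$. On this interval $\varphi'>0$, so there is only one, and $W_Z''=\varphi'/R^2>0$ there. This proves part 1.

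Finally, $\zeta$ is strictly decreasing on $[R_c,\infty)$, and $\liminf_{R\to\infty}\zeta\ge1$ by (1). Hence $\varphi\ge\zeta>1$ on $[R_c,\infty)$. This gives $Z_c>1$ and part 3. ∎

## Conclusions

The hydrogen molecular ion has exactly one equilibrium. The protons repel each other at all shorter distances and attract each other at all longer ones. For every charge at which a homonuclear one-electron molecule binds, its bond length is unique and its force constant is positive. The underlying fact is that the kinetic energy passes through its atomic value $\frac12$ only once.

We have not counted the critical points above the dissociation threshold when $Z>1$. Numerically there is one barrier, and the well persists in metastable form up to $Z\approx1.439$ [4]. To prove this one would have to show that $\varphi$ is unimodal. Unequal charges are also not covered.

## Methods

We use the classical Legendre and Laguerre expansions of (2) and (3), see [13], and first- and second-order analytic perturbation theory [14]. All decimal bounds are rounded in the safe direction.

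*The angular equation.*

**Lemma 1.**

(a) *For all $p$ we have $\lambda\le\frac23p^2$ and $\dot\lambda\le2\lambda/p$. For $p\ge1$ we have $\lambda\le2p-1$.*

(b) *For $p\le2.1$ we have $\dot\lambda>p$ and $\ddot\lambda\ge\frac43-0.254p^2$. Moreover $\lambda(2.1)\le2.652$.*

(c) *For $2.1\le p\le3.4$,*
$$\dot\lambda>2+\frac{1.21^2}{p(2p+1.21)}.\tag{5}$$

*Proof.* Write the operator in (2) as $L+qU$, where $L$ is the Legendre operator, $q=p^2$ and $U=1-\eta^2$. Brackets denote ground state expectations. Then
$$\dot\lambda=2p\langle U\rangle=\tfrac2p\big(\lambda-\langle L\rangle\big).\tag{6}$$
The trial functions $1$ and $e^{p|\eta|}$ have Rayleigh quotients $\frac23p^2$ and $2p-1-2p(p-1)/(e^{2p}-1)$. This proves (a).

From now on let $p\le3.4$, so that $\lambda\le5.8$. In the normalized Legendre basis $e_0,e_2,e_4,\dots$ the operator is tridiagonal. Its diagonal begins
$$d_0=\tfrac23q,\qquad d_2=6+\tfrac{10}{21}q,\qquad d_4=20+\tfrac{38}{77}q .$$
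The entry joining $e_l$ to $e_{l+2}$ is $-q\beta_l$, where
$$\beta_l^2=\frac{(l+1)^2(l+2)^2}{(2l+1)(2l+3)^2(2l+5)} .$$
This sequence decreases, and it begins $\frac4{45},\frac{16}{245},\frac{100}{1573}$.

Let $H_l\ge l(l+1)$ be the compression of $L+qU$ to the span of $e_l,e_{l+2},\dots$. For $l\ge2$ put $g_l=\langle e_l,(H_l-\lambda)^{-1}e_l\rangle^{-1}$, so that $g_l\ge l(l+1)-\lambda$. If $c_l$ are the coefficients of the normalized ground state, Schur complements give
$$g_l=d_l-\lambda-\frac{q^2\beta_l^2}{g_{l+2}},\qquad \lambda=d_0-\frac{q^2\beta_0^2}{g_2},\qquad \frac{c_{l+2}}{c_l}=\frac{q\beta_l}{g_{l+2}} .$$

For $l\ge6$ we have $g_l\ge36.2$. Part (a) gives $\frac{38}{77}q-\lambda\ge-1.03$. Since $q^2\beta_4^2\le8.5$, it follows that $g_4\ge18.7$. Next,
$$g_2-\frac{4q^2}{45g_2}=6-\frac{4q}{21}-\frac{16q^2}{245g_4}.\tag{7}$$
If $g_2\le5.31$, this would give $0.69-\frac4{21}q+0.01323q^2\le0$. That is impossible, because the discriminant is negative. Hence $g_2>5.31$, and
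$$\lambda\ge\tfrac23q-0.01674q^2 .$$

Put $t=0.003153q^2$. The coefficient ratios satisfy
$$(c_2/c_0)^2\le t,\qquad (c_4/c_2)^2\le0.000187q^2,\qquad (c_{l+2}/c_l)^2\le0.0065\quad(l\ge4).$$
For $l\ge4$, consecutive values of $l(l+1)$ have ratio at most $2.1$. Summing geometric series gives
$$\sum_{l\ge4}l(l+1)c_l^2\le20.3c_4^2,\qquad \sum_{l\ge4}l^2(l+1)^2c_l^2\le412c_4^2 .$$
Since $c_2^2\le t/(1+t)$, we obtain
$$\langle L\rangle\le\frac{t(6+1.21t)}{1+t}\le6t,\qquad \langle L^2\rangle\le t(36+0.078q^2).\tag{8}$$

For (c), equations (6) and (8) give
$$\dot\lambda\ge F(p):=\tfrac43p-0.03348p^3-0.006306\,p^3\Big(1.21+\frac{4.79}{1+t}\Big).$$
Here $t\le0.422$, so
$$\frac{d^2}{dp^2}\,\frac{p^3}{1+t}=\frac{p(6-24t+2t^2)}{(1+t)^3}\ge-4.2p .$$
Therefore $\ddot F\le-0.24p+0.14p<0$. The right side of (5) is convex, so it suffices to check the endpoints:

| $p$ | $F(p)$ | right side of (5) |
|---|---|---|
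| $2.1$ | $>2.155$ | $<2.129$ |
| $3.4$ | $>2.082$ | $<2.054$ |

For (b), let $q\le4.41$. Equations (6) and (8) give $\langle U\rangle\ge\frac23-0.0357q>\frac12$, so $\dot\lambda>p$. The variance of $U$ satisfies
$$\operatorname{Var}U\le\langle(U-\lambda/q)^2\rangle=\langle L^2\rangle/q^2\le0.1184 .$$
We claim that $H_2\ge\lambda+5.2$. Indeed $H_4-\lambda-5.2\ge11.86$, and
$$d_2-\lambda-5.2\ge g_2-5.2>0.11>q^2\beta_2^2/11.86,$$
so the Schur complement is positive. By the min–max principle, the spectral gap on even functions is at least $5.2$. Second-order perturbation theory now gives
$$\ddot\lambda=2\langle U\rangle+4q\frac{d^2\lambda}{dq^2}\ge2\langle U\rangle-\frac{8q\operatorname{Var}U}{5.2}\ge\tfrac43-0.254q .$$
Finally, at $q=4.41$ equation (7) shows that $g_2<6$. Hence $\lambda\le\frac23q-\frac2{135}q^2\le2.652$. ∎

*The radial equation.* Put $s=2p(\xi-1)$. The operator in (3) becomes
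$$-\partial_s\,s(s+4p)\,\partial_s+\tfrac14s(s+4p)-\nu(s+2p).$$
In the orthonormal Laguerre basis $f_n=e^{-s/2}L_n(s)$, $n\ge0$, its matrix is $J-\sigma(1+2p)$. Here $J$ is symmetric and tridiagonal, with
$$J_{nn}=2n(n+2p-\sigma),\qquad J_{n,n+1}=(n+1)(\sigma-n).$$
Regard $p>0$ and $\sigma\in(0,1)$ as independent parameters, and let $-\mu(p,\sigma)$ be the lowest eigenvalue of $J$. Then $\sigma(p)$ satisfies
$$\lambda=\sigma(1+2p)+\mu(p,\sigma).\tag{9}$$
Differentiating twice gives
$$\dot\lambda=D\dot\sigma+2\sigma+\mu_p,\qquad \ddot\lambda=D\ddot\sigma+4\dot\sigma+Q,\tag{10}$$
where
$$D=1+2p+\mu_\sigma,\qquad Q=\mu_{pp}+2\dot\sigma\mu_{p\sigma}+\dot\sigma^2\mu_{\sigma\sigma}.$$

**Lemma 2.** *Along the curve $\sigma=\sigma(p)$,*
$$0\le\mu\le\frac{\sigma^2}{4p},\qquad \sigma\le\frac{\lambda}{1+2p}<\frac p3,\qquad -\frac\mu p\le\mu_p\le0,\qquad 0\le\mu_\sigma\le0.21 .$$
*If $0\le\dot\sigma\le\frac13$, then*
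$$Q\le\frac1{2p}\max\Big(\dot\sigma,\frac{9\sigma}{8p}\Big)^2 .$$

*Proof.* Let $N=\operatorname{diag}(n)$, so that $J_p=4N$. For vectors $u$ supported on $n\ge1$,
$$\langle u,Ju\rangle=4p\langle u,Nu\rangle+\sum_{n\ge1}(n+1)(n-\sigma)(u_n-u_{n+1})^2+\sigma\sum_{n\ge2}u_n^2 .$$
The matrix $J_\sigma$ has diagonal entries $-2n$ and off-diagonal entries $n+1$. On the same subspace it therefore satisfies
$$-5N\le J_\sigma\le N.\tag{11}$$
These bounds show that $J$, defined by its quadratic form, is an analytic family with compact resolvent.

Since $J_{00}=0$, we have $\mu\ge0$. The bound on $\sigma$ follows from (9) and Lemma 1(a). Let $M\ge4pN$ be the compression of $J+\mu$ to $n\ge1$. The normalized ground state is $a=a_0(f_0+u)$, where
$$u=-\sigma M^{-1}f_1,\qquad \mu=-\sigma u_1=\langle u,Mu\rangle=\sigma^2\langle f_1,M^{-1}f_1\rangle .$$
Hence $\mu\le\sigma^2/(4p)$ and $\langle u,Nu\rangle\le\mu/(4p)$. First-order perturbation theory gives
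$$\mu_p=-4a_0^2\langle u,Nu\rangle,\qquad \mu_\sigma=a_0^2\big(2\mu/\sigma-\langle u,J_\sigma u\rangle\big).$$
The bounds on $\mu_p$ follow. By (11) and $\sigma<p/3$,
$$0\le\mu_\sigma\le\frac{\sigma}{2p}+\frac{5\sigma^2}{16p^2}\le\frac{29}{144}<0.21 .$$

For the last assertion put $K=4N+\dot\sigma J_\sigma+\mu_p+\dot\sigma\mu_\sigma$, so that $Ka\perp a$. Since $J$ is affine in $(p,\sigma)$, second-order perturbation theory gives
$$Q=2\sup_h\big(2\langle h,Ka\rangle-\langle h,(J+\mu)h\rangle\big).$$
Adding a multiple of $a$ to $h$ does not change this expression, so we may take $h_0=0$. Let $K_1$ be the compression of $K$ to $n\ge1$. The part of $Ka$ in this subspace is $a_0(\dot\sigma f_1+K_1u)$. Therefore
$$Q=2a_0^2\,\big\|\big(\dot\sigma-\sigma M^{-1/2}K_1M^{-1/2}\big)M^{-1/2}f_1\big\|^2 .$$
The scalar $\mu_p+\dot\sigma\mu_\sigma$ lies in $[-\frac1{36},0.07]$. With (11), this gives
$$0\le K_1\le\tfrac92N\le\tfrac9{8p}M .$$
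The operator in parentheses thus has norm at most $\max(\dot\sigma,9\sigma/(8p))$. Since $\|M^{-1/2}f_1\|^2\le1/(4p)$, the assertion follows. ∎

*Proof of (A).* Let $p\le2.1$. By (10) and the two lemmas, $D\dot\sigma\ge\dot\lambda-2\sigma>0$. So $\sigma$ is increasing, and
$$\sigma\le2.652/5.2=0.51 .$$
We also have $\sigma/p\le2p/(3+6p)<0.27$. Using $\dot\lambda\le2\lambda/p$ and (9) in (10), we find
$$(1+2p)\dot\sigma\le\frac\sigma p\Big(2+2p+\frac{3\mu}{\sigma}\Big)\le\frac\sigma p\,(2.21+2p).\tag{12}$$
It follows that both $\dot\sigma$ and $9\sigma/(8p)$ are at most
$$\frac{2p(2.21+2p)}{3(1+2p)^2}\le\min\big(\tfrac13,\tfrac32p\big).$$
Consequently $0<w<1$, and Lemma 2 gives
$$Q\le\min\Big(\frac1{18p},\frac14\Big).$$

Logarithmic differentiation of (4) yields
$$\dot\sigma(1+w)\,\frac{\dot\varphi}\varphi=\ddot\sigma+\frac{\dot\sigma}p\,(2-w-w^2).$$
Multiply by $D\ge1+2p$ and use (10). Since $2-w-w^2>0$, we see that $\dot\varphi>0$ provided that
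$$\ddot\lambda>Q+\frac{\dot\sigma}p\Big((1+2p)w(1+w)-2\Big).\tag{13}$$

For $p\le1$ we have $\sigma\le\frac29$, so (12) gives $(1+2p)w<1$. The right side of (13) is then less than $\frac14$, whereas $\ddot\lambda>1$.

For $1\le p\le2.1$, (12) gives $(1+2p)w\le6.41\cdot0.51/1.51<2.165$. The right side of (13) is therefore at most
$$\frac1p\Big(0.111+\frac{1.563}{1+2p}\Big).$$
This function is convex. It equals $0.632$ at $p=1$ and is less than $0.197$ at $p=2.1$. The lower bound $\frac43-0.254p^2$ for $\ddot\lambda$ is concave, and exceeds $1.07$ and $0.213$ at these two points. Hence (13) holds throughout. ∎

*Proof of (B) for $2.1\le p\le3.4$.* By (4), the inequality $T<\frac12$ is equivalent to
$$w>\frac{4-\nu^2}{4+\nu^2}.$$
We have $D\dot\sigma\ge\dot\lambda-2\sigma$ and $D/p\le k:=2+1.21/p$. It is therefore enough that
$$\dot\lambda>2\sigma+k\,\frac{\nu(4-\nu^2)}{4+\nu^2}.$$
With $\epsilon=1-\sigma\in(0,1)$, the right side equals
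$$2-2\epsilon+k\Big(\epsilon-\frac{2\epsilon^2}{8-4\epsilon+\epsilon^2}\Big)\le2+(k-2)\epsilon-\frac{k\epsilon^2}4\le2+\frac{(k-2)^2}k .$$
The last expression is the right side of (5), so Lemma 1(c) applies. ∎

*Reduction to the median plane.* At large distance $\frac12-T$ is very small, so we use an inequality that takes account of the cancellations exactly. Surface integrals over the median plane are familiar from the theory of exchange splittings [15]. Polarization of the electron towards the other nucleus is the mechanism behind the monotonicity results of [7,8].

**Lemma 3.** *For every $R>0$,*
$$\tfrac12-T\ge\pi R\,Y(0)^2\int_1^\infty\Big(\frac{p^2-\lambda}{\xi}-\frac1{\xi^3}-\frac R2-R(\xi-1)\Big)X^2\,d\xi .\tag{14}$$

*Proof.* Let $\rho=\psi^2$ and $\Omega=\{z<R/2\}$. On $\partial\Omega$ we have $\eta=0$, $r_1=r_2=R\xi/2$ and $\psi_z=0$. The area element there is $\frac12\pi R^2\xi\,d\xi$.

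*Step 1: the force.* Put $f=(R-z)/r_2^3$. The Hellmann–Feynman formula and the mirror symmetry give
$$E'=\int_{\mathbb R^3}\rho f=\int_\Omega\rho\,\big(f+z/r_1^3\big)=2\int_\Omega\rho f+S,\qquad S=\int_\Omega\rho\,\partial_zV .$$
The vector field
$$\big(\tfrac12|\nabla\psi|^2+(V-E)\rho\big)\hat z-\psi_z\nabla\psi$$
has divergence $\rho\,\partial_zV$. It is $O(1/r_1)$ near nucleus 1, so no flux arises there. Hence
$$S=\pi Y(0)^2\int_1^\infty\Big(\frac{\xi^2-1}\xi X'^2+(p^2\xi-2R)X^2\Big)d\xi .$$
Multiplying (3) by $X/\xi$ and integrating by parts turns this into
$$S=\pi Y(0)^2\int_1^\infty\Big(\frac{p^2-\lambda}\xi-\frac1{\xi^3}\Big)X^2d\xi .$$
Since $\frac12-T=\frac12+E+RE'$, we have
$$\tfrac12-T=RS+\int_\Omega\Big(|\nabla\psi|^2-\frac{2\rho}{r_1}+\rho\Big)+2\int_\Omega\rho\Big(Rf-\frac1{r_2}\Big).\tag{15}$$

*Step 2: the atomic term.* The first integral in (15) equals
$$\int_\Omega|\nabla\psi+\psi\nabla r_1|^2-\int_{\partial\Omega}\frac\rho\xi .$$
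It is therefore at least $-\frac12\pi R^2Y(0)^2\int_1^\infty X^2d\xi$.

*Step 3: polarization.* Use polar coordinates $r=r_1$ and $c=z/r_1$. We claim that $\rho$ is non-decreasing in $c$ at fixed $r$.

Let $*$ denote reflection in a plane that contains nucleus 1 but not nucleus 2. On the side of nucleus 2,
$$(H-E)(\psi-\psi^*)=(V^*-V)\psi^*\ge0,$$
and $\psi-\psi^*$ vanishes on the plane. Testing with its negative part shows that this part, extended by zero, either vanishes or is a ground state. It cannot be a ground state, since those have no zeros. Thus $\psi\ge\psi^*$ on that side. Choosing the plane that bisects two points of a sphere $r=\text{const}$ proves the claim.

At fixed $r$ and $c$ we have $Rf-1/r_2=-\partial_R(R/r_2)$. Hence
$$\Gamma(c):=\int_{-1}^c\Big(Rf-\frac1{r_2}\Big)dc'=-\partial_R\frac{R+r-r_2}r=-\frac{1-\partial_Rr_2}r\le0 .$$
In $\Omega$ the variable $c$ runs up to $c_r=\min(1,R/2r)$. Integration by parts and the claim give
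$$\int_{-1}^{c_r}\rho\,\Big(Rf-\frac1{r_2}\Big)dc\ge\rho(r,c_r)\,\Gamma(c_r).$$
For $r<R/2$ we have $\Gamma(c_r)=0$. For $r=R\xi/2>R/2$ we have $\Gamma(c_r)=-(1-1/\xi)/r$. Integrating against $4\pi r^2dr$, we find that the last term of (15) is at least
$$-\pi R^2Y(0)^2\int_1^\infty(\xi-1)X^2d\xi .$$
Adding the three contributions gives (14). ∎

*Proof of (B) for $p\ge3.4$.* Lemmas 1(a) and 2 give $\sigma\le(2p-1)/(2p+1)$ and $\mu\le1/(4p)$. Hence $0<\sigma+\mu\le1$. With $\kappa=2R-\lambda=2p-\sigma-\mu$ we obtain
$$2p-1\le\kappa<2p,\qquad R\le\frac{4p^2}{2p+1},\qquad p^2-\lambda-1\ge p^2-2p .$$

Let $G=(\xi^2-1)e^{-\kappa\xi/2}\big(X'+\frac\kappa2X\big)$. By (3),
$$G'=e^{-\kappa\xi/2}X\,(\xi-1)\Big(\big(p^2-\tfrac14\kappa^2\big)(\xi+1)-\lambda\Big).$$
The last factor is increasing in $\xi$, and $G$ vanishes at $1$ and at $\infty$. Therefore $G\le0$, which means that $X^2e^{\kappa\xi}$ is non-increasing.

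It follows that the mean of $\xi-1$ with respect to the weight $X^2d\xi$ is at most $1/\kappa$. By Jensen's inequality, the mean of $1/\xi$ is at least $\kappa/(\kappa+1)$. Using $\xi^{-3}\le\xi^{-1}$, the mean of the bracket in (14) is at least
$$(p^2-2p)\frac{2p-1}{2p}-\frac{4p^2}{2p+1}\Big(\frac12+\frac1{2p-1}\Big)=\frac{p^2}{2(2p-1)}\Big((p-2)\big(2-\tfrac1p\big)^2-4\Big).$$
The last bracket is increasing for $p\ge3.4$. It is positive at $p=3.4$, because $1.4\cdot5.8^2=47.096>46.24=4\cdot3.4^2$. Lemma 3 now gives $T<\frac12$. This completes the proof of (B) and of the theorem. ∎
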